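\documentclass[11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,geometry,amsmath,amssymb}
\usepackage[breaklinks,colorlinks,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\sech}{sech}

\title[Minimal hypersurfaces from isoparametric foliations]{A short construction of minimal hypersurfaces in spheres from isoparametric foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lai and Wei proved that every isoparametric hypersurface $M\subset\mathbb S^n$ generates a closed embedded minimal hypersurface of type $S^1\times M$ in $\mathbb S^{n+1}$. We give a short proof. We shoot the profile curve in both directions from its point farthest from the equator, so that the relevant arcs cannot run into the singular boundary. Two elementary estimates and the Poincar\'e--Miranda theorem then close the curve. The argument is the same for all isoparametric foliations and needs no asymptotic analysis.
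\end{abstract}
\maketitle

\section{Introduction}

Reduction to an ordinary differential equation is one of the basic sources of closed minimal hypersurfaces in spheres. Hsiang and Lawson \cite{HL} developed it for group actions. Isoparametric foliations, whose structure was determined by M\"unzner \cite{M1,M2}, allow the same reduction even when no group acts transitively on the leaves. A foliation of this kind on $\mathbb S^n$ extends to $\mathbb S^{n+1}$ by suspension, with a two-dimensional leaf space. Each simple closed curve in the interior of the leaf space sweeps out a closed embedded hypersurface, and the problem is to find a curve for which this hypersurface is minimal.

Lai and Wei \cite{LW} solved this problem in full generality. The purpose of this paper is to give a simpler proof of their theorem. As usual, isoparametric hypersurfaces are taken to be closed and connected, and $n\ge2$.

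\begin{theorem}[Lai--Wei]\label{main}
Let $M\subset\mathbb S^n$ be an isoparametric hypersurface. Then $\mathbb S^{n+1}$ contains a closed embedded minimal hypersurface which is diffeomorphic to $S^1\times M$ and is a union of homothetic copies of leaves of the isoparametric foliation determined by $M$.
\end{theorem}

The proof in \cite{LW} follows Riedler \cite{R} and, like Angenent's construction \cite{A}, shoots orthogonally from an axis of symmetry. The family of shots degenerates at both ends, and a shot may also run into the singular boundary. These three difficulties take up four sections of \cite{LW}, including a blow-up analysis.

We start instead at the point of the profile farthest from the axis, and follow the solution both forwards and backwards. This costs a second parameter. In return, a single monotone quantity keeps both arcs away from the singular boundary, so the shooting map is continuous for all initial data. It remains to check its signs on the sides of a square, which takes two short integrations. Apart from basic ODE theory, we quote only M\"unzner's structure theorem and the Poincar\'e--Miranda theorem.

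\begin{remark}
The case $M=S^k\times S^k$ is due to Carlotto and Schulz \cite{CS}, and the case $M=S^k\times S^l$ to Firester and Tsiamis \cite{FT1}. In \cite{FT2}, Firester and Tsiamis gave a second proof of theorem~\ref{main} by way of capillary hypersurfaces. Their method also produces sphere bundles and examples of constant mean curvature, which we do not treat. Zhang \cite{Z} extended the construction to several foliations of large multiplicities.

The reduction in section~\ref{prel} and the closing of the profile by reflection are those of \cite{LW}. The integrating factor in \eqref{flux} and the concavity used in section~\ref{third} also appear there, in the proofs of Lemmas 4.1 and 7.2, and a height bound related to proposition~\ref{key}(iii) is proved in \cite{FT1}. Perdomo \cite{P} used the Poincar\'e--Miranda theorem, with computer assistance, to find a hypertorus of constant mean curvature in $\mathbb S^4$. Our contribution is the choice of the shooting problem and the direct verification of its boundary signs.
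\end{remark}

\section{Preliminaries}\label{prel}

Let $N$ be a unit normal field of $M$ in $\mathbb S^n$. Write the principal curvatures, that is, the eigenvalues of $-\dd N$, as $\cot\varphi_1\ge\dots\ge\cot\varphi_{n-1}$ with constants $\varphi_i\in(0,\pi)$. We use the following part of M\"unzner's theory \cite{M1,M2}; see also \cite[Chapter 3]{CR}.

\begin{theorem}[M\"unzner]\label{munzner}
The map $E(p,\varphi)=p\cos\varphi+N(p)\sin\varphi$ is a diffeomorphism from $M\times(\varphi_{n-1}-\pi,\varphi_1)$ onto the complement of the two focal submanifolds in $\mathbb S^n$. The hypersurfaces $E(M\times\{\varphi\})$ are the regular leaves of the isoparametric foliation.
\end{theorem}

The map $E(\cdot,\varphi)$ stretches the $i$th principal direction by the factor $\sin(\varphi_i-\varphi)/\sin\varphi_i$. Hence the volume density of the leaves is a constant multiple of $\prod_i\sin(\varphi_i-\varphi)$. This product is positive on $(\varphi_{n-1}-\pi,\varphi_1)$ and vanishes at both ends. Its logarithm has second derivative $-\sum_i\csc^2(\varphi_i-\varphi)\le-1$, so it has a unique maximum point $\varphi^*$. Let $J$ be the range of $y=\varphi-\varphi^*$, and put
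\[
w(y)=\prod_{i=1}^{n-1}\sin(\varphi_i-\varphi^*-y),\qquad b=\frac{w'}{w}.
\]
Then $J$ is an open interval of length at most $\pi$ containing $0$, and
\begin{equation}\label{weight}
w\in C^\infty(\overline J),\qquad w>0\text{ on }J,\qquad w=0\text{ on }\partial J,\qquad b(0)=0,\qquad b'\le-1.
\end{equation}
Nothing else about $w$ will be used. It follows from \eqref{weight} that $w$ increases for $y\le0$ and decreases for $y\ge0$, and that $|b(y)|\ge|y|$. Since $\ln w\to-\infty$ at both ends of the bounded interval $J$, the function $b$ is a decreasing diffeomorphism from $J$ onto $\mathbb R$.

By theorem~\ref{munzner}, the map
\[
\Phi:M\times\mathbb R\times J\to\mathbb S^{n+1},\qquad
\Phi(p,x,y)=\bigl(E(p,\varphi^*+y)\sech x,\ \tanh x\bigr),
\]
is a diffeomorphism onto an open set. It sends each $M\times\{(x,y)\}$ to a homothetic copy of a leaf. The round metric pulls back to $\sech^2x\,(\dd x^2+\dd y^2+\sigma_y)$, where $\sigma_y$ is the metric of the leaf with parameter $y$.

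Let $\gamma(s)=(x(s),y(s))$ be a curve in $\mathbb R\times J$ with $\gamma'=(-\sin\beta,\cos\beta)$. For the metric $\dd x^2+\dd y^2+\sigma_y$, the hypersurface $M\times\gamma$ has unit normal $\nu=\cos\beta\,\partial_x+\sin\beta\,\partial_y$ and mean curvature $\operatorname{div}\nu=\beta'+b(y)\sin\beta$. Multiplying the metric by $e^{2f}$ changes the mean curvature to $e^{-f}(\operatorname{div}\nu+n\,\nu(f))$. Taking $f=\ln\sech x$, we find that $\Phi(M\times\gamma)$ is minimal if and only if
\begin{equation}\label{system}
\left\{
\begin{aligned}
x'&=-\sin\beta,\\
y'&=\cos\beta,\\
\beta'&=n\tanh x\cos\beta-b(y)\sin\beta.
\end{aligned}
\right.
\end{equation}
Along any solution, the quantity $P=w(y)\sin\beta$ satisfies
\begin{equation}\label{flux}
P'=n\,w(y)\tanh x\cos^2\beta.
\end{equation}
The system has the following symmetries, which are checked by substitution.

\begin{proposition}\label{symmetry}
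Let $(x,y,\beta)(s)$ solve \eqref{system}.
\begin{enumerate}[{\rm (i)}]
\item The curves $(-x,y,\pi-\beta)(-s)$ and $(x,y,\beta+2\pi)(s)$ also solve \eqref{system}.
\item The curve $(x,-y,-\beta)(-s)$ solves the system \eqref{system} associated with the weight $w(-y)$ on $-J$. This weight again satisfies \eqref{weight}.
\end{enumerate}
\end{proposition}

\section{Existence of periodic curves}\label{existence}

By section~\ref{prel}, it is enough to find a solution of \eqref{system} for which $(x,y)$ is a smooth simple closed curve. We draw the $y$-axis vertically and call it \emph{the axis}; it corresponds to the equator of $\mathbb S^{n+1}$. We start with a vertical tangent at distance $h$ from the axis. In each time direction, we stop as soon as the curve reaches the axis or becomes horizontal.

\begin{definition}\label{shooting}
For $h>0$ and $y_0\in J$, consider the solution of \eqref{system} with $(x,y,\beta)(0)=(h,y_0,0)$. Let $(T_-,T_+)$ be the largest interval containing $0$ on which it exists and satisfies $x>0$ and $\cos\beta>0$. Set
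\[
F_\pm(h,y_0)=x(T_\pm)-\cos\beta(T_\pm).
\]
\end{definition}

In the next statement, one takes either all upper signs or all lower signs.

\begin{proposition}\label{key}
The functions $F_\pm$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item The times $T_\pm$ are finite, the solution extends past them, and $F_\pm$ is continuous on $(0,\infty)\times J$.
\item There is an $\varepsilon>0$ such that $F_\pm(h,y_0)<0$ whenever $h\le\varepsilon$ and $\pm y_0\le0$.
\item If $\pm y_0\ge0$ and $F_\pm(h,y_0)\le0$, then $h\le2$ and $h^2|b(y_0)|\le4\pi$.
\end{enumerate}
\end{proposition}

The three items are proved in sections~\ref{first}, \ref{second} and \ref{third}. By proposition~\ref{symmetry}(ii), $F_-(h,y_0)$ is the value at $(h,-y_0)$ of the function $F_+$ of the reflected weight. So we need only prove them for $F_+$, and take the smaller of the two resulting constants in (ii).

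By item (i), the numbers $x(T_\pm)$ and $\cos\beta(T_\pm)$ are nonnegative and at least one of them is zero. Therefore
\begin{equation}\label{signs}
F_\pm\le0\iff x(T_\pm)=0,\qquad\qquad F_\pm\ge0\iff\cos\beta(T_\pm)=0.
\end{equation}
We shall find a common zero of $F_+$ and $F_-$ with the two-dimensional intermediate value theorem \cite{Mi,K}.

\begin{theorem}[Poincar\'e--Miranda]\label{PM}
Let $f_+$ and $f_-$ be continuous real functions of $(t_+,t_-)\in[0,L]^2$. Suppose that $f_\pm\le0$ on the side $t_\pm=0$ and $f_\pm\ge0$ on the side $t_\pm=L$. Then $f_+$ and $f_-$ have a common zero.
\end{theorem}

\begin{proof}[Proof of theorem~\ref{main}]
Let $L=2+4\pi/\varepsilon^2$. For $(t_+,t_-)\in[0,L]^2$, define $h$ and $y_0$ by
\[
h=\varepsilon+\min\{t_+,t_-\},\qquad b(y_0)=t_--t_+,
\]
and put $f_\pm(t_+,t_-)=F_\pm(h,y_0)$. These functions are continuous by proposition~\ref{key}(i).

On the side $t_\pm=0$ we have $h=\varepsilon$ and $\pm y_0\le0$, so $f_\pm<0$ by proposition~\ref{key}(ii). On the side $t_\pm=L$ we have $\pm y_0\ge0$ and $h+|b(y_0)|=\varepsilon+L$. If $f_\pm\le0$ at a point of this side, then proposition~\ref{key}(iii) and $h\ge\varepsilon$ would give $h+|b(y_0)|\le L$. Hence $f_\pm>0$ there. By theorem~\ref{PM}, there is a pair $(h,y_0)$ with $F_+=F_-=0$.

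For this solution, $x>0$ and $y'>0$ on $(T_-,T_+)$. By \eqref{signs}, $x(T_\pm)=0$ and $\cos\beta(T_\pm)=0$. Since $P$ increases on $[T_-,T_+]$ by \eqref{flux} and $P(0)=0$, we have $\beta(T_\pm)=\pm\pi/2$. Proposition~\ref{symmetry}(i) and uniqueness show that the solution continues by reflection:
\[
(x,y,\beta)(T_++s)=(-x,y,\pi-\beta)(T_+-s),\qquad 0\le s\le T_+-T_-.
\]
At time $2T_+-T_-$ it returns to its value at $T_-$, with $\beta$ increased by $2\pi$. Thus $\gamma=(x,y)$ is a smooth closed curve. It consists of a graph over a segment of the axis, lying in $\{x>0\}$ except for its endpoints, and the mirror image of this graph. So $\gamma$ is simple, and $\Phi(M\times\gamma)$ is the required hypersurface.
\end{proof}

\section{Proof of the first item of proposition~\ref{key}}\label{first}

By \eqref{flux}, $P$ increases strictly on $[0,T_+)$ from $P(0)=0$. Hence
\begin{equation}\label{monotone}
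0<\beta<\frac\pi2,\qquad x'<0,\qquad y'>0\qquad\text{on }(0,T_+).
\end{equation}
Since $y'-x'=\cos\beta+\sin\beta\ge1$, we get $T_+\le h+\pi$. Moreover, $w(y)\ge P$ and $P$ is positive and increasing, so $y$ stays away from the upper end of $J$. On $[0,T_+)$ the solution therefore remains in a compact subset of $\mathbb R\times J\times\mathbb R$, and it extends past $T_+$.

Next we check that the solution crosses each stopping condition transversally. If $x(T_+)=0$, then $x'(T_+)=-\sin\beta(T_+)<0$ because $P(T_+)>0$. If $\beta(T_+)=\pi/2$, then $\beta'(T_+)=-b(y(T_+))$, and this is nonnegative by \eqref{monotone}. If it were zero, then $y(T_+)=0$. By uniqueness our solution would be a horizontal line $(\mathrm{const}-s,\,0,\,\pi/2)$, contrary to $\beta(0)=0$. So $\beta'(T_+)>0$.

Thus $\min\{x,\cos\beta\}$ is positive on $[0,T_+)$ and negative immediately after $T_+$. For each small $\delta>0$ and all sufficiently close initial data, this minimum is still positive on $[0,T_+-\delta]$ and negative at $T_++\delta$. Hence $T_+$ depends continuously on $(h,y_0)$, and so does $F_+$. \qed

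\section{Proof of the second item of proposition~\ref{key}}\label{second}

Let $\ell$ be the upper end of $J$. Fix $y_1\in(0,\ell)$ and put $k=\frac n4\int_0^{y_1}w\,\dd y$. By \eqref{weight}, $w(y)=O(\ell-y)$, so the integral of $1/w$ diverges at $\ell$. Choose $y_2\in(y_1,\ell)$ such that
\begin{equation}\label{choice}
k\int_{y_1}^{y_2}\frac{\dd y}{w}>1,
\end{equation}
and set $\varepsilon=w(y_2)/(2n\pi\,w(0))$. Since $\varepsilon<1$, we have $x/2\le\tanh x\le x$ on $[0,\varepsilon]$.

Let $h\le\varepsilon$ and $y_0\le0$, and suppose that $F_+(h,y_0)\ge0$. Then $\beta(T_+)=\pi/2$ by \eqref{signs}. By \eqref{monotone} we may use $y$ as the parameter on the arc $0\le s<T_+$, where
\begin{equation}\label{yparam}
\frac{\dd P}{\dd y}=n\,w\tanh x\cos\beta,\qquad -\frac{\dd x}{\dd y}=\tan\beta\ge\frac Pw.
\end{equation}
For $y_0\le t\le y\le y_2$ we have $w(t)/w(y)\le w(0)/w(y_2)$, because $w$ increases up to $0$ and decreases afterwards. So at every point of the arc with $y\le y_2$,
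\[
\sin\beta=\frac Pw\le nh\int_{y_0}^{y}\frac{w(t)}{w(y)}\,\dd t\le n\pi\varepsilon\,\frac{w(0)}{w(y_2)}=\frac12.
\]
In particular $\cos\beta\ge1/2$ at these points, and the arc must pass the height $y_2$ before $\beta$ reaches $\pi/2$.

Let $x_1>0$ and $P_1$ be the values of $x$ and $P$ at height $y_1$. Recall that $x$ decreases and $P$ increases. Integrating the first relation in \eqref{yparam} over $[0,y_1]$ and the second over $[y_1,y_2]$ gives
\[
P_1\ge k\,x_1,\qquad x_1\ge P_1\int_{y_1}^{y_2}\frac{\dd y}{w}.
\]
These two inequalities contradict \eqref{choice}. \qed

\section{Proof of the third item of proposition~\ref{key}}\label{third}

Let $y_0\ge0$ and $F_+(h,y_0)\le0$, so that $x(T_+)=0$ by \eqref{signs}. By \eqref{monotone}, the arc $0\le s\le T_+$ is a graph $y=v(x)$ over $[0,h]$ with $v(h)=y_0$. On $(0,h)$ we have $v'=-\cot\beta<0$. Hence $v>0$ and $b(v)<0$ there, and \eqref{system} gives
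\[
v''=-\frac{\beta'}{\sin^3\beta}=\frac{b(v)\sin\beta-n\tanh x\cos\beta}{\sin^3\beta}\le b(v)<0.
\]
Put $\eta=v(h/2)>y_0$. On $(0,h/2]$ we have $v''\le b(\eta)$ and $v'<0$, so $v'(h/2)\le\frac h2\,b(\eta)$. By concavity the same bound for $v'$ holds on $[h/2,h)$. Integrating over this interval, we obtain
\[
\frac{h^2}{4}\,|b(\eta)|\le\eta-y_0\le\eta.
\]
Since $|b(\eta)|\ge\eta>0$, this gives $h\le2$. Since $|b(y_0)|\le|b(\eta)|$ and $\eta<\pi$, it also gives $h^2|b(y_0)|\le4\pi$. \qed

\end{document}
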